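# A short proof of the Dereich–Scheutzow theorem on coding fractional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dereich and Scheutzow proved that the quantization and entropy coding errors of fractional Brownian motion at rate $r$ are asymptotic to $\kappa r^{-H}$, in the supremum norm and in every $L^p$ norm. The constant $\kappa$ depends neither on the moment nor on the type of constraint. We give a short, elementary proof that treats all these norms at once. The main step is a dimension-free covering lemma for Gaussian measures, proved by a rotation and a union bound.

## 1. Introduction

Let $(E,\|\cdot\|)$ be a Banach space and $X$ a centred Gaussian random vector in a separable closed subspace of $E$. A *code* is a random vector $\hat X=\varphi(X)$, where $\varphi$ is measurable and takes countably many values in $E$. Write $\operatorname{Ent}$ for Shannon entropy, with natural logarithms. For $r\ge0$ and $0<q\le\infty$, the *entropy coding error* and the *quantization error* are

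$$
D_q(r)=\inf_{\operatorname{Ent}(\hat X)\le r}\big\|\,\|X-\hat X\|\,\big\|_{L^q(\mathbb P)},
\qquad
Q_q(r)=\inf_{|\operatorname{range}\hat X|\le e^r}\big\|\,\|X-\hat X\|\,\big\|_{L^q(\mathbb P)} .
$$

Both are nonincreasing in $r$ and nondecreasing in $q$, and $D_q\le Q_q$. We abbreviate

$$F(r)=D_\infty(r).$$

**Theorem 1.** *Let $X$ be fractional Brownian motion on $[0,1]$ with Hurst index $H\in(0,1)$, and let $1\le p\le\infty$. For $p<\infty$ let $E=L^p[0,1]$. For $p=\infty$ let $E$ be the space of càdlàg functions on $[0,1]$ with the supremum norm. There is a constant $\kappa=\kappa(H,p)\in(0,\infty)$ such that, for all $q_1\in(0,\infty]$ and $q_2\in(0,\infty)$,*

$$\lim_{r\to\infty}r^HD_{q_1}(r)=\lim_{r\to\infty}r^HQ_{q_2}(r)=\kappa .$$

This contains both main results of Dereich and Scheutzow [6, Theorems 1.1 and 1.3]. They allow a code to depend on the whole path on $[0,\infty)$. This makes no difference, because our lower bound is proved for every discrete random vector $\hat X$, whether or not it is a function of $X$.

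### Previous work

The order $r^{-H}$ follows from the link between coding and small ball probabilities [2, 4]. For $p=2$, Luschgy and Pagès [11] and Dereich [2] obtained sharp asymptotics from the eigenvalues of the covariance operator. For the supremum norm and general $p$, the only proof I know is the original one [6], and recent work such as [8] still takes the result from there. That proof uses:

- moment estimates for randomly centred small balls [5], which rest on the Gaussian isoperimetric inequality;
- the small ball asymptotics of fractional Brownian motion, and the weak asymptotics of the entropy coding error, the distortion-rate function and the quantization error [2, 3, 4];
- for $p=\infty$, the ergodic theorem and a concentration result for code lengths;
- for $p<\infty$, a separate argument through Shannon's source coding theorem for ergodic sources with a function space as alphabet.

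### What is new

The main contribution is the proof, which uses none of the results just listed and is the same for every $p$. It has three steps.

1. A codebook that covers a fixed fraction of a Gaussian measure can be enlarged cheaply to cover almost all of it (Section 2).
2. Consequently, $F$ determines the asymptotics of all the other errors (Section 3).
3. For fractional Brownian motion, $r^HF(r)$ converges by subadditivity, and the limit is positive by a volume bound (Section 4).

The proof also gives more. The case $p<\infty$, $q_1=\infty$ of Theorem 1 is not asserted in [6]. Moreover, step 2 holds for general Gaussian vectors, in the following form, which to my knowledge is new.

**Theorem 2.** *Let $X$ be any centred Gaussian vector as above, and let $H>0$. Suppose that $0<F(r)<\infty$ for large $r$ and that*

$$F(ur)/F(r)\to u^{-H}\quad(r\to\infty)\qquad\text{for every }u>0. \tag{1}$$

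*Then $D_q(r)\sim Q_q(r)\sim F(r)$ for every $q\in(0,\infty)$.*

### Borrowed ideas

The union bound along a rotation in Lemma 3 is the subadditivity argument for Gaussian noise sensitivity of Kindler, Kirshner and O'Donnell [9]. Here it is used to build codebooks. Raising a small success probability at negligible cost in rate is the idea behind the blowing-up method [1] and its semigroup version [10].

From [6] I keep the idea of concatenating codes for $F$, the passage from an entropy code to its likely codewords, and the use of convexity in the lower bound. The conditional variance argument in Section 4.2 is standard in small ball theory; compare [13].

### Standard facts used

Besides basic probability, we need three facts.

- **Gaussian vectors.** If $Y$ is an independent copy of $X$, then $(X\cos\alpha+Y\sin\alpha,\,-X\sin\alpha+Y\cos\alpha)$ has the law of $(X,Y)$ for every $\alpha$. All moments of $\|X\|$ are finite [7].
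- **Entropy.** Entropy is subadditive and does not increase when a map is applied. Gibbs' inequality states that $\operatorname{Ent}(Z)\le\mathbb E\log(1/w(Z))$ whenever $w\ge0$ and $\sum_zw(z)\le1$.
- **Fractional Brownian motion.** It is $H$-self-similar, has stationary increments, and $X_1$ is standard normal. It has the Mandelbrot–Van Ness representation [12], stated in (5) below.

## 2. A covering lemma

In Sections 2 and 3, $X$ is any centred Gaussian vector. For a finite set $C\subset E$, put $d(x,C)=\min_{g\in C}\|x-g\|$.

**Lemma 3.** *Let $C\subset E$ be finite, $\varepsilon>0$ and $a=\mathbb P(d(X,C)\le\varepsilon)$. Let $m\ge2$ be an integer and $\theta=\pi/(2m)$. Then there is $C'\subset E$ with $|C'|\le2|C|$ and*

$$\mathbb P\big(d(X,C')>\varepsilon/\cos\theta\big)\le(1-a)(1-a/m).$$

*Proof.* Let $A=\{x:d(x,C)\le\varepsilon\}$, let $Y$ be an independent copy of $X$, and put $Z_j=X\cos j\theta+Y\sin j\theta$. Then $Z_0=X$ and $Z_m=Y$. By rotation invariance, all the pairs $(Z_j,Z_{j+1})$ have the same law. A sequence that starts outside $A$ and ends inside $A$ must enter $A$ at some step, so

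$$
\begin{aligned}
a(1-a)=\mathbb P(Z_0\notin A,\ Z_m\in A)
&\le\sum_{j=0}^{m-1}\mathbb P(Z_j\notin A,\ Z_{j+1}\in A)\\
&=m\,\mathbb P(X\notin A,\ X\cos\theta+Y\sin\theta\in A).
\end{aligned}
$$

By Fubini's theorem there is a point $y$ such that the event $\{X\notin A,\ X\cos\theta+y\sin\theta\in A\}$ has probability at least $a(1-a)/m$. Put

$$C'=C\cup\frac{C-y\sin\theta}{\cos\theta}.$$

Then $d(X,C')\le\varepsilon/\cos\theta$ on this event, and also on the disjoint event $\{X\in A\}$. The remaining probability is at most $1-a-a(1-a)/m$. ∎

Doubling the codebook thus removes a fraction of order $1/m$ of the uncovered mass, while the radius grows by a fraction of order only $1/m^2$. We iterate along a sequence with $\sum1/m_j=\infty$ and $\sum1/m_j^2$ small.

**Lemma 4.** *For each $\delta\in(0,1)$ there are constants $b,B\in(0,\infty)$, depending only on $\delta$, with the following property. If $C\subset E$ is finite, $\varepsilon>0$ and $\mathbb P(d(X,C)\le\varepsilon)\ge\delta$, then:*

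*(a) for every integer $k\ge0$ there is $C_k\subset E$ with $|C_k|\le2^k|C|$ and*

$$\mathbb P\big(d(X,C_k)>(1+\delta)\varepsilon\big)\le\exp(-bk^{1/3});$$

*(b) $F(\log|C|+B)\le(1+\delta)\varepsilon$.*

*Proof.* (a) For $j\ge1$ let $m_j=M\lceil j^{2/3}\rceil$ and $\theta_j=\pi/(2m_j)$. Choose the integer $M=M(\delta)\ge2$ so large that

$$\prod_{j\ge1}\cos\theta_j\ \ge\ 1-\frac12\sum_{j\ge1}\theta_j^2\ \ge\ \frac1{1+\delta}.$$

This is possible because $\sum j^{-4/3}<\infty$. Starting from $C_0=C$, apply Lemma 3 with $m=m_1,m_2,\dots$ in turn, each time to the current set and radius. The radius stays at most $(1+\delta)\varepsilon$. The covered probability never decreases, so it stays at least $\delta$. After $k\ge1$ steps, the uncovered probability is therefore at most

$$\prod_{j=1}^k(1-\delta/m_j)\le\exp(-\delta k/m_k)\le\exp(-bk^{1/3}),\qquad b=\frac{\delta}{2M}.$$

(b) Let $K$ be the first $k\ge0$ with $d(X,C_k)\le(1+\delta)\varepsilon$. By (a),

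$$\mathbb EK=\sum_{k\ge0}\mathbb P(K>k)\le\sum_{k\ge0}\exp(-bk^{1/3})<\infty,$$

and this bound depends only on $\delta$. Let $\hat X$ be the point of $C_K$ nearest to $X$. Break ties in a fixed order, and set $\hat X=0$ on the null event $\{K=\infty\}$. Then $\|X-\hat X\|\le(1+\delta)\varepsilon$ almost surely. Gibbs' inequality, with $w(k,g)=2^{-k-1}/|C_k|$ for $g\in C_k$, gives

$$\operatorname{Ent}(\hat X)\le\operatorname{Ent}(K,\hat X)\le\log|C|+(2\,\mathbb EK+1)\log2 .$$

This proves (b). ∎

## 3. Proof of Theorem 2

Given a discrete random vector $\hat X$, put $\ell(g)=-\log\mathbb P(\hat X=g)$, and call $L=\ell(\hat X)$ its *code length*. Then $L\ge0$ and $\mathbb EL=\operatorname{Ent}(\hat X)$. For $s,\varepsilon>0$, the set $C=\{g:\ell(g)\le s\}$ satisfies

$$|C|\le e^s,\qquad \mathbb P(d(X,C)\le\varepsilon)\ge\mathbb P\big(L\le s,\ \|X-\hat X\|\le\varepsilon\big). \tag{2}$$

Fix $q\in(0,\infty)$. Since $D_q\le Q_q$, the following two bounds prove the theorem.

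### Upper bound: $\limsup Q_q(r)/F(r)\le1$

Fix $\delta\in(0,1/2)$ and let $r$ be large. Take a code with entropy at most $r$ and error almost surely at most $\varepsilon=(1+\delta)F(r)$. By Markov's inequality,

$$\mathbb P\big(L\le(1+2\delta)r\big)\ge\frac{2\delta}{1+2\delta}\ge\delta .$$

So Lemma 4(a) applies to the set $C$ in (2) with $s=(1+2\delta)r$. Take $k=\lfloor\delta r\rfloor$ and $C^*=C_k\cup\{0\}$. For large $r$ we have $|C^*|\le e^{(1+3\delta)r}$. Since $d(X,C^*)\le\|X\|$, the Cauchy–Schwarz inequality gives

$$
Q_q\big((1+3\delta)r\big)^q\le\mathbb E\,d(X,C^*)^q
\le\big((1+\delta)^2F(r)\big)^q+\big(\mathbb E\|X\|^{2q}\big)^{1/2}\exp(-bk^{1/3}/2).
$$

The last term decays faster than every power of $r$. On the other hand, $F$ is monotone and (1) gives $F(2r)\ge2^{-H-1}F(r)$ for large $r$, so eventually $F(r)\ge c\,r^{-H-1}$ with $c>0$. The last term is therefore $o(F(r)^q)$. Using (1) again,

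$$\limsup_{r\to\infty}Q_q(r)/F(r)\le(1+\delta)^2(1+3\delta)^H .$$

Let $\delta\downarrow0$.

### Lower bound: $\liminf D_q(r)/F(r)\ge1$

Suppose not. Then there are $\lambda<1$, rates $r_n\to\infty$ and discrete random vectors $\hat X_n$, with code lengths $L_n$, such that

$$U_n=\frac{L_n}{r_n},\qquad V_n=\frac{\|X-\hat X_n\|}{F(r_n)}$$

satisfy $\mathbb EU_n\le1$ and $\mathbb EV_n^q\le\lambda$. These bounds make $(U_n,V_n)$ tight in $[0,\infty)^2$. Pass to a subsequence converging in law to some $(U,V)$. By Fatou's lemma, $\mathbb EU\le1$ and $\mathbb EV^q\le\lambda$.

We claim that

$$\mathbb P(U<u,\ V<v)=0\qquad\text{whenever }u>0\text{ and }0<v<u^{-H}. \tag{3}$$

Otherwise, choose $\delta>0$ smaller than this probability and so small that $(1+\delta)v<(u+\delta)^{-H}$. By the portmanteau theorem, $\mathbb P(U_n<u,\,V_n<v)\ge\delta$ for large $n$. Apply (2) with $s=ur_n$ and $\varepsilon=vF(r_n)$, and then Lemma 4(b). For large $n$ this gives

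$$F\big((u+\delta)r_n\big)\le F(ur_n+B)\le(1+\delta)\,v\,F(r_n).$$

Dividing by $F(r_n)$ and using (1), we get $(u+\delta)^{-H}\le(1+\delta)v$. This contradicts the choice of $\delta$ and proves (3).

Applying (3) to all rational $u,v$ shows that, almost surely, $U>0$ and $V\ge U^{-H}$. Jensen's inequality now gives

$$1>\lambda\ge\mathbb EV^q\ge\mathbb E\,U^{-Hq}\ge(\mathbb EU)^{-Hq}\ge1,$$

a contradiction. This argument did not require $\hat X_n$ to be a function of $X$. ∎

## 4. Proof of Theorem 1

Now let $X$ and $E$ be as in Theorem 1. For $p=\infty$, $X$ lies in the separable closed subspace $C[0,1]$. By Theorem 2, it suffices to prove that $r^HF(r)$ has a finite positive limit.

### 4.1. The limit exists and is finite

Lemma 4(b), with $C=\{0\}$, $\delta=1/2$ and $\varepsilon$ large, shows that $F(r)<\infty$ for large $r$. Fix such an $r$. Choose a code $\varphi(X)$ with entropy at most $r$ and error almost surely at most $F(r)+1/r$.

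Cut $[0,1]$ into $n$ equal blocks. For $0\le i<n$ put

$$S_i=n^HX_{i/n},\qquad N_i=\lfloor rS_i\rfloor,\qquad X^{(i)}_t=n^HX_{(i+t)/n}-S_i\quad(0\le t\le1).$$

Each $X^{(i)}$ has the law of $X$, and each $S_i-S_{i-1}$ is standard normal. Define a code by

$$\hat X_{(i+t)/n}=n^{-H}\Big(\frac{N_i}{r}+\varphi(X^{(i)})(t)\Big),\qquad0\le t<1,$$

including $t=1$ in the last block.

*Error.* On block $i$, as a function of $t$, the error is

$$n^{-H}\Big[\big(S_i-N_i/r\big)+\big(X^{(i)}-\varphi(X^{(i)})\big)\Big].$$

Its norm is almost surely at most $n^{-H}(F(r)+2/r)$. The norm of a function is at most the largest norm of its $n$ time-rescaled blocks. This is clear for $p=\infty$, and for $p<\infty$ the $p$-th power of the norm is the average of the $p$-th powers of the block norms. Hence $\|X-\hat X\|\le n^{-H}(F(r)+2/r)$ almost surely.

*Entropy.* Since $N_0=0$, the code $\hat X$ is determined by the $n$ variables $\varphi(X^{(i)})$ and the $n-1$ integers $J_i=N_i-N_{i-1}$. We have $|J_i|\le r|S_i-S_{i-1}|+1$, so $\mathbb E|J_i|\le r+1$. Gibbs' inequality with $w(j)=\frac13(1+|j|)^{-2}$ on $\mathbb Z$, followed by Jensen's inequality, gives

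$$\operatorname{Ent}(J_i)\le\log3+2\log(r+2).$$

By subadditivity, which needs no independence, $\operatorname{Ent}(\hat X)\le nr'$, where $r'=r+\log3+2\log(r+2)$.

We have shown that

$$F(nr')\le n^{-H}\big(F(r)+2/r\big)\qquad\text{for all }n\ge1. \tag{4}$$

For large $s$, take $n=\lfloor s/r'\rfloor$ in (4). Since $F$ is nonincreasing,

$$\limsup_{s\to\infty}s^HF(s)\le(r')^H\big(F(r)+2/r\big)<\infty .$$

As $r\to\infty$, we have $r'/r\to1$ and $(r')^H/r\to0$. Taking the lower limit of the right-hand side gives $\limsup_s s^HF(s)\le\liminf_r r^HF(r)$. So $\kappa=\lim r^HF(r)$ exists and is finite.

### 4.2. The limit is positive

By [12], fractional Brownian motion on $[0,\infty)$ can be realized as

$$X_t=c_H\int_{-\infty}^0\big[(t-s)^{H-1/2}-(-s)^{H-1/2}\big]\,dW_s+c_H\int_0^t(t-s)^{H-1/2}\,dW_s, \tag{5}$$

where $W$ is a two-sided Brownian motion and $c_H>0$. Let $\mathcal F_t$ be generated by the increments of $W$ up to time $t$. For $i\ge1$, the variable $\xi_i=\int_{i-1}^iX_t\,dt$ is $\mathcal F_i$-measurable. Integrating (5) shows that it is the sum of an $\mathcal F_{i-1}$-measurable variable and

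$$\frac{c_H}{H+1/2}\int_{i-1}^i(i-s)^{H+1/2}\,dW_s .$$

This last variable is independent of $\mathcal F_{i-1}$ and normal, with a variance $\sigma^2>0$ that does not depend on $i$. So the conditional density of $\xi_i$ given $\xi_1,\dots,\xi_{i-1}$ is at most $1/(\sigma\sqrt{2\pi})\le1/(2\sigma)$. Hence $(\xi_1,\dots,\xi_n)$ has a density bounded by $(2\sigma)^{-n}$.

Define the linear map $T:E\to\mathbb R^n$ by

$$(Tx)_i=n^{1+H}\int_{(i-1)/n}^{i/n}x(t)\,dt .$$

By self-similarity, $TX$ has the law of $(\xi_1,\dots,\xi_n)$. Also $\|Tx\|_{\ell^1}\le n^{1+H}\|x\|$, because $p\ge1$. An $\ell^1$-ball of radius $\rho$ in $\mathbb R^n$ has volume $(2\rho)^n/n!\le(2e\rho/n)^n$. Therefore, for every $g\in E$ and $\varepsilon>0$,

$$\mathbb P(\|X-g\|\le\varepsilon)\le\big(e\,n^H\varepsilon/\sigma\big)^n. \tag{6}$$

A code with entropy at most $n$ takes some value $g$ with probability at least $e^{-n}$. If its error is almost surely at most $\varepsilon$, then (6) forces $n^H\varepsilon\ge\sigma e^{-2}$. Thus $n^HF(n)\ge\sigma e^{-2}$ for all $n$, and $\kappa>0$. This completes the proof of Theorem 1. ∎

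## 5. A complement: the distortion-rate function

This section is not needed for Theorem 1. Shannon's distortion-rate function $R_q(r)$ is defined like $D_q(r)$, but with the infimum over all random vectors $\hat X$ whose mutual information with $X$ satisfies $I(X;\hat X)\le r$. For $p=\infty$, we give $E$ the $\sigma$-field generated by evaluations.

The argument in [6] for $p<\infty$ also shows that $R_p(r)\sim\kappa r^{-H}$ [6, Theorem 6.1]. With Shannon's random coding argument, Section 3 gives this for every $p$ and every moment.

**Proposition 5.** *Under the hypotheses of Theorem 2, $R_q(r)\sim F(r)$ for all $q\in(0,\infty]$.*

*Proof.* Since $I(X;\hat X)\le\operatorname{Ent}(\hat X)$, we have $R_q\le F$. By monotonicity in $q$, it remains to prove the lower bound for $q<\infty$.

Let $I(X;\hat X)\le r$. Let $\nu$ be the law of $\hat X$, and let $h$ be the density of the law of $(X,\hat X)$ with respect to the product of its marginals. Put $L=\log^+h(X,\hat X)$. Since $h\log(1/h)\le1$, we have $\mathbb EL\le r+1$. For $s,\varepsilon>0$ define

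$$\beta(x)=\int\mathbf 1\{h(x,g)\le e^s,\ \|x-g\|\le\varepsilon\}\,h(x,g)\,\nu(dg).$$

Then $\beta(x)\le1$ for almost every $x$, and the closed $\varepsilon$-ball around $x$ has $\nu$-measure at least $e^{-s}\beta(x)$. A set of $\lceil e^s\rceil$ independent samples from $\nu$ therefore meets this ball with probability at least $1-e^{-\beta(x)}\ge\beta(x)/2$. By Fubini's theorem, some set $C$ satisfies

$$|C|\le2e^s,\qquad\mathbb P(d(X,C)\le\varepsilon)\ge\tfrac12\,\mathbb E\beta(X)=\tfrac12\,\mathbb P\big(L\le s,\ \|X-\hat X\|\le\varepsilon\big).$$

Use this in place of (2) in the lower bound of Section 3. Now $\mathbb EU_n\le1+1/r_n$, which still gives $\mathbb EU\le1$. In the proof of (3), take $\delta$ smaller than half the probability in question, and replace $B$ by $B+\log2$. Nothing else changes. ∎
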